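\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Pm}{\mathcal{P}^-}
\newcommand{\Pp}{\mathcal{P}^+}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\df}{\coloneqq}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Fully nonlinear ergodic equations]{Uniqueness for fully nonlinear ergodic equations with a subquadratic Hamiltonian, and its failure without uniform ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether the ergodic equation $-F(x,D^2u)+H(x,Du)=f-\lambda$ on $\Rd$, with $f$ coercive, has only one solution bounded from below is a delicate question when $H$ grows like $|Du|^\gamma$ with $\gamma\in(1,2)$. The results of Ichihara, of Barles and Meireles, and of Arapostathis, Biswas and Caffarelli concern the Laplacian and a convex Hamiltonian, and restrict the growth of $Df$. We prove uniqueness for every uniformly elliptic Bellman or Isaacs operator with measurable coefficients, for a class of Hamiltonians which need not be convex, and for every locally bounded coercive $f$. We also show that uniform ellipticity cannot be dropped. For every $d\ge2$ and $\gamma\in(1,2)$ there are a smooth, bounded, positive definite diffusion matrix and a smooth coercive $f$ for which uniqueness fails, and the optimal ergodic cost is strictly smaller than the critical value of $\lambda$. The main tool is a local estimate for the medians of a subsolution, which replaces the Bernstein gradient bound and uses no regularity of the data.
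\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the ergodic equation
\begin{equation}\label{EP}
-F(x,D^2u)+H(x,Du)\,=\,f(x)-\lambda\qquad\text{in }\Rd\,,\tag{\textsf{EP}}
\end{equation}
whose unknowns are a function $u$ and a constant $\lambda$. The potential is coercive, meaning that $f(x)\to\infty$ as $|x|\to\infty$. The model case is
\begin{equation}\label{model}
-\Delta u+\tfrac1\gamma|Du|^\gamma\,=\,f-\lambda\,,\qquad\gamma>1\,.
\end{equation}
Let $\lambda^*$ be the supremum of the $\lambda$ for which a subsolution exists. For locally Lipschitz $f$, \eqref{model} is solvable for every $\lambda\le\lambda^*$ \cite{BM}. The basic question is whether boundedness from below singles out one solution, up to an additive constant, and forces $\lambda=\lambda^*$.

For \eqref{model} with $\gamma\ge2$, Barles and Meireles \cite{BM} showed that it does. For $\gamma\in(1,2)$ they require, as Ichihara \cite{Ich} did earlier, that $f$ behave like a power of $|x|$. Arapostathis, Biswas and Caffarelli \cite{ABC} weakened this to $|Df|\le C(1+|f|^{2-1/\gamma})$, and allowed more general convex Hamiltonians. Further results under conditions on $f$ or on a drift are in \cite{Cirant,ABR,QR}. For fully nonlinear operators, there are comparison principles in classes of polynomial growth \cite{KL}, and results on the ergodic problem under a Lyapunov condition \cite{BC}. The proofs in \cite{Ich,BM,ABC} rest on the Bernstein gradient estimate, and that in \cite{ABC} also on a linear program over invariant measures. The first tool is lost when the coefficients are rough, and the second when the equation is not convex.

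Our hypotheses are the following. Here $\gamma^*\df\frac{\gamma}{\gamma-1}$, and $\mathcal P^\pm(X)$ are the maximum and the minimum of $\tr(aX)$ over $\Lambda^{-1}I\le a\le\Lambda I$, with $\Lambda\ge1$ fixed.

\medskip
\begin{itemize}
\item[\textsf{(A1)}] {\slshape $F(x,X)$ is measurable in $x$, positively homogeneous of degree one in $X$, and}
\[\Pm(X-Y)\,\le\,F(x,X)-F(x,Y)\,\le\,\Pp(X-Y)\,.\]
\item[\textsf{(A2)}] {\slshape $f\ge1$ is measurable, locally bounded and coercive. $H(x,p)$ is measurable in $x$ and locally Lipschitz in $p$, and for some $\kappa_0>0$, all $x$ and a.e.\ $p$,}
\[|H(x,0)|\le\kappa_0\,,\qquad|D_pH|\le\kappa_0\bigl(|p|^\gamma+f\bigr)^{1/\gamma^*},\qquad p\cdot D_pH-H\ge\kappa_0^{-1}|p|^\gamma-\kappa_0\,.\]
\end{itemize}
\medskip

The bound $f\ge1$ is only a normalization. Assumption \textsf{(A2)} allows every convex $H$ with $C^{-1}|p|^\gamma-C\le H\le C|p|^\gamma+C$. It also allows $H=h(x,p/|p|)|p|^\gamma$, where $h$ lies between two positive constants and is uniformly Lipschitz in its second argument. To either of these one may add $b(x)\cdot p$ with $|b|^{\gamma^*}\le Cf$. For existence we use one more assumption.

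\medskip
\begin{itemize}
\item[\textsf{(A3)}] {\slshape $f$ is continuous, $H=H(p)$, and $F(x,X)=\inf_i\sup_j\tr(a^{ij}(x)X)$. Uniformly in $i,j$, the matrices $a^{ij}$ are bounded, and are Lipschitz and positive definite on each compact set.}
\end{itemize}
\medskip

A subsolution or supersolution is a function in $W^{2,p}_{\rm loc}(\Rd)$, $p>d$, which satisfies the corresponding inequality a.e. Under \textsf{(A3)} we also admit $C^1$ viscosity sub- and supersolutions. These include all continuous viscosity solutions.

Theorem~\ref{Tmain} states that under \textsf{(A1)}--\textsf{(A2)} a solution bounded from below has $\lambda=\lambda^*$, and that up to an additive constant it is the only subsolution with this $\lambda$. Such a solution exists if \textsf{(A3)} also holds (Corollary~\ref{Cex}). Theorem~\ref{Tcounter} shows that for every $\gamma\in(1,2)$ and $d\ge2$, uniqueness can fail for a linear operator with smooth bounded coefficients which is only locally uniformly elliptic. This cannot happen for $\gamma\ge2$ (Section~\ref{Ssuper}). Consequences for ergodic control are drawn in Section~\ref{Scontrol}.

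\subsection{Brief summary of the method}

The key inequality in \cite{ABC} is $|Du|^2\le Cuf$, which makes it possible to truncate $u$. We truncate a smooth majorant of the subsolution instead.

Given a supersolution $u$ and a subsolution $v$, we retain only the extremal inequalities satisfied by the functions $u-\tau v$, in which $F$, $H$ and $f$ no longer appear. We split $u=z+e$, where $z$ is of class $C^2$ and $e\ge0$ represents the cost incurred near a given point. The function $e$ determines a length $e^{-1/\beta}$, with $\beta=\gamma^*-2$, which plays the role of Shen's critical radius for Schr\"odinger operators \cite{Shen}. Theorem~\ref{Tlocal} shows that at this scale the medians of $v$ obey the bound that a Bernstein estimate would give. In its proof we follow the maximum of $v$ over the sublevel sets of a perturbation of $e$. If this maximum grows at a large rate, the maximizer lies on a thin spike of $e$, and along such a spike the rate must become larger still.

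Gluing the medians across scales, in the manner of Whitney, yields the smooth majorant, and then $v\le Cu+C'$. We lower $C$ to $1$ by applying the same estimate with $\alpha u-v$ in place of $u$. This adapts an extrapolation device of Marcus and V\'eron \cite{MV} to nonconvex equations.

\subsection{Notation}

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $|E|$ for Lebesgue measure, $a_+=\max(a,0)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The median of a continuous function $v$ on a ball $B$, which is unique, is $\med_Bv$. A constant is \emph{universal} if it depends only on $d$, $\gamma$ and $\Lambda$.

Inequalities involving $\mathcal P^\pm$ are meant in the viscosity sense. For functions in $W^{2,p}_{\rm loc}$, $p>d$, and continuous right-hand sides, they follow from the a.e.\ inequalities \cite{Bony}. We use comparison and Perron's method from \cite{CIL}, the basic theory in \cite{CC}, and two further standard facts.
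\begin{itemize}
\item[(F1)] If $\psi\ge0$ and $\Pm(D^2\psi)\le8|D\psi|+k$ in $B_4$, with $k\ge0$, then $|\{\psi\ge t\}\cap B_3|\le Ct^{-\nu}(\inf_{B_3}\psi+k)^\nu$ for universal $C,\nu>0$. This is the Krylov--Safonov weak Harnack inequality \cite{KS}.
\item[(F2)] Let $F$ be as in \textsf{(A3)}, and let $B$ be continuous with subquadratic growth in its last argument. Bounded viscosity solutions of $F(x,D^2z)=B(x,z,Dz)$ satisfy interior $C^{1,\alpha}$ estimates. They satisfy $C^{2,\alpha}$ estimates if $F$ is convex or concave and $B$ is locally Lipschitz \cite{IL,CC,Nor}.
\end{itemize}

\section{Main results}

Except in Section~\ref{Ssuper}, we take $\gamma\in(1,2)$, and set
\[\beta\df\gamma^*-2=\frac{2-\gamma}{\gamma-1}\,,\qquad m\df\frac{\beta+2}{\beta}>1\,.\]
We say that a pair of $C^1$ functions $(w,v)$ satisfies $(\mathrm I_k)$ on an open set if, on that set,
\[\Pm\bigl(D^2(w-\tau v)\bigr)\,\le\,4|Dw|^\gamma-\tau|Dv|^\gamma+k\qquad\forall\,\tau\in[0,1]\,.\tag{$\mathrm I_k$}\]
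This is preserved by the scaling $w\mapsto r^\beta w(x+r\,\cdot)$, $v\mapsto r^\beta v(x+r\,\cdot)$, $k\mapsto r^{\beta+2}k$. Since $|p+q|^\gamma\le2|p|^\gamma+2|q|^\gamma$, it implies that whenever $\tau^{\gamma-1}\le\frac18$, the function $\psi=w-\tau v$ satisfies
\begin{equation}\label{Epsi}
\Pm(D^2\psi)\,\le\,8|D\psi|^\gamma+k\,.
\end{equation}

\begin{lemma}\label{Lwh}
For each $\theta\in(0,1)$ there is $C_\theta\ge1$ with the following property. Let $\psi\ge0$ be continuous in $B_{4r}$ and satisfy \eqref{Epsi} on $\{\psi<\ell\}$, with constants $k\ge0$ and $0<\ell\le r^{-\beta}$. If $C_\theta(\inf_{B_{3r}}\psi+kr^2)\le\ell$, then $|\{\psi\ge\ell\}\cap B_{3r}|\le\theta|B_r|$.
\end{lemma}

\begin{proof}
Scale to $r=1$. Then $\min(\psi,\ell)\le1$ satisfies \eqref{Epsi} in $B_4$. Since $|p|^\gamma\le|p|^2+|p|$, (F1) applies to $\frac1{8\Lambda}\bigl(1-\exp(-8\Lambda\min(\psi,\ell))\bigr)$, which is comparable to $\min(\psi,\ell)$.
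\end{proof}

Given $w$ and a point $x$, let $J(\rho)\df w(x)-\inf_{B_\rho(x)}w$. The next lemma says that $w-v/\alpha$ cannot be nearly minimal at $x$ if $J$ increases appreciably across one scale.

\begin{lemma}\label{Lgrowth}
For each $N\ge1$ there are $T\ge1$ and $c>0$ with the following property. Let $w,v\in C^1(\bar B_{4r}(x))$, $s\df J(r)-J(r/2)$ and $h\df J(4r)$, and assume
\[s>0\,,\qquad h-J(r/2)\le Ns\,,\qquad hr^\beta\le c\,.\]
Let $\alpha\ge1/c$ and $\varepsilon,k\ge0$. Suppose that on $B_{4r}(x)\cap\{w<w(x)+Th\}$ we have $(\mathrm I_k)$ and $w-v/\alpha\ge(w-v/\alpha)(x)-\varepsilon$. Then
\[\varepsilon+kr^2\,\ge\,c\,s\min\bigl\{1,(\alpha sr^\beta)^{\gamma-1}\bigr\}\,.\]
\end{lemma}

\begin{proof}
Scale to $x=0$, $r=1$, and let $a\df\min\{1,(\alpha s)^{\gamma-1}\}$. If the conclusion fails, we may increase $\varepsilon$ so that $k\le\varepsilon$ and $0<\varepsilon<cas$. Add constants to $w$ and $v$ so that $\inf_{B_4}w=0$ and $\zeta\df w-v/\alpha$ has $\zeta(0)=\varepsilon$. Then $w(0)=h$, $\zeta\ge0$ on $\{w\le Th\}\cap B_4$, and $i_0\df\inf_{B_{1/2}}w\le Ns$.

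We first find a point where both $w$ and $\zeta$ are small. Take $y_0\in\bar B_1$ with $w(y_0)=i_0-s$, and for $j\ge1$ let $i_j$ be the infimum of $w$ over $B_{4^{1-j}}(y_0)$. These numbers are nondecreasing and lie in $[0,Ns]$. So $i_{j+1}-i_j\le s/(4C_{1/2})$ for some $j$ bounded in terms of $N$. Apply Lemma~\ref{Lwh} to $w-i_j$ on that ball, with $\ell=s/2$. For small $c$ it shows that $Y\df\{w<i_0-s/2\}\cap B_2$ has measure at least $2\theta|B_1|$, where $\theta=\theta(N)>0$.

Let $T\df4C_\theta$ and $l\df(1/\varepsilon+1/h)^{-1}\in[\varepsilon/2,\varepsilon]$. Let $\psi$ be $l\min\{\zeta/\varepsilon+w/h,\,T\}$ on $\{w\le Th\}$ and $lT$ elsewhere. It is continuous, and $\psi(0)+k\le4l$. On $\{\psi<lT\}$ it has the form $w-\tau v$ with $\tau\le1/\alpha$. Lemma~\ref{Lwh} therefore gives $y\in Y$ with $\zeta(y)<T\varepsilon$.

Let $\varphi(x)\df|x|^2/64+N(|x|-2)_+^3$ and $\delta\in(0,\frac14]$. Let $x_*$ minimize
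\[\frac ws+\varphi+\delta\log\Bigl(1+\frac{\zeta}{T\varepsilon}\Bigr)\]
over $\{w\le h\}\cap\bar B_3$. The three terms are nonnegative, and their sum at $y$ is less than $i_0/s\le N$. Hence $w(x_*)<i_0\le h$, $\frac12\le|x_*|<3$, and $\zeta(x_*)+T\varepsilon\le T\varepsilon\exp(N/\delta)$. In particular the minimum is interior. At $x_*$ put
\[q\df\frac{\delta s}{\zeta+T\varepsilon}\,,\qquad p\df\frac{Dw}{s}\,,\qquad P\df\frac{q\,D\zeta}{s}\,.\]
Then $qa\ge\delta\exp(-N/\delta)/(Tc)$, so $q\ge1$ for small $c$. The first order condition gives
\begin{equation}\label{Efirst}
|p+P|\,=\,|D\varphi(x_*)|\,\ge\,\tfrac1{64}\,.
\end{equation}
Expanding the logarithm shows that the second order subjet of $(w+q\zeta)/s$ at $x_*$ contains the matrix $\delta^{-1}P\otimes P-D^2\varphi$. Since $Dv=\alpha s(p-P/q)$, $(\mathrm I_k)$ gives
\[\frac{|P|^2}{\Lambda\delta}-C_N\,\le\,s^{\gamma-1}\Bigl(4(1+q)|p|^\gamma-q\alpha^{\gamma-1}|p-P/q|^\gamma\Bigr)+\frac{(1+q)k}{s}\,.\]
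The last term is at most $1$. Also $s\le1$, and $4(1+q)|p|^\gamma\le16q|p-P/q|^\gamma+16|P|^\gamma$. For $\alpha^{\gamma-1}\ge32$ we obtain
\[\frac{|P|^2}{\Lambda\delta}+\frac{qa}{2}\,|p-P/q|^\gamma\,\le\,16|P|^2+C_N+17\,.\]
Choosing first $\delta$ and then $c$ small makes both $|P|$ and $|p-P/q|$ less than $10^{-3}$. This contradicts \eqref{Efirst}.
\end{proof}

In the second form of this lemma, the scale at which $w$ decreases need not be known.

\begin{lemma}\label{Lcone}
There are universal $T_0\ge2$ and $c_0>0$ with the following property. Let $w,v\in C^1(\bar B_{4R}(x))$, with $w\ge0$, $h\df w(x)>0$ and $\inf_{B_R(x)}w\le h/2$. Let $(\mathrm I_k)$ hold on $G\df B_{4R}(x)\cap\{w<T_0h\}$, and suppose that
\begin{equation}\label{Econe}
hR^\beta\le c_0\,,\qquad0\le kR^2\le c_0h\,,\qquad\alpha hR^\beta\ge1\,.
\end{equation}
Then $(w-v/\alpha)(y)<(w-v/\alpha)(x)-c_0h|y-x|/R$ for some $y\in G$.
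\end{lemma}

\begin{proof}
Let $r_j\df2^{-j}R$ and $s_j\df J(r_j)-J(r_{j+1})$ for $j\ge0$. Then $\sum_js_j\ge h/2$ and $s_j=O(2^{-j})$. Choose $j$ to maximize $2^{j/\gamma^*}s_j$, so that $s_j\ge c\,2^{-j/\gamma^*}h$. The quantity $J(4r_j)-J(r_{j+1})$ is at most $5s_j$ if $j\ge2$, and at most $h\le Cs_j$ if $j\le1$. If the conclusion fails, Lemma~\ref{Lgrowth} applies at radius $r_j$ with a universal $N$ and $\varepsilon=4c_0h2^{-j}$. Since $(\gamma-1)\beta=2-\gamma$, it yields
\[5c_0h\,2^{-j}\,\ge\,c\,h\,2^{-j\gamma/\gamma^*}\,2^{-j(2-\gamma)}\,=\,c\,h\,2^{-j},\]
which is false for small $c_0$.
\end{proof}

We come to the substitute for the Bernstein estimate. Write $M(x,r)\df\med_{B_{r/8}(x)}v$.

\begin{theorem}\label{Tlocal}
There are universal constants $\epsilon\ge\epsilon_1>0$ and $K$ with the following property. Let $e,v\in C^1(\Rd)$ satisfy $e\ge0$ and
\begin{equation}\label{Ee}
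\Pm\bigl(D^2(e-\tau v)\bigr)\,\le\,2|De|^\gamma-\tau|Dv|^\gamma+e^m\qquad\forall\,\tau\in[0,1]\,.
\end{equation}
Then, for all $x\in\Rd$ and $r>0$, the following hold.
\begin{enumerate}
\item[\textup{(a)}] If $e(x)\le\epsilon r^{-\beta}$, then $v(x)\le M(x,r)+Kr^{-\beta}$.
\item[\textup{(b)}] If $\inf_{B_{r/4}(x)}e<\epsilon_1r^{-\beta}$, then $|M(x',r')-M(x,r)|\le Kr^{-\beta}$ whenever $|x'-x|\le r/8$ and $r/2\le r'\le r$.
\end{enumerate}
\end{theorem}

\begin{proof}
We fix a small universal $\theta$ and set $L\df2C_\theta$. We then take $\epsilon$ small in terms of $\theta$, and set $\epsilon_1\df\epsilon/L$ and $b\df L(3L+2)\epsilon$. Note that \eqref{Ee} is scale invariant.

\smallskip\noindent\emph{Step 1: Reduction.}
Consider the following statement about $(x,r)$:
\begin{equation}\label{EPK}
e(x)\le\epsilon r^{-\beta}\ \Longrightarrow\ v(x)\le\med_Bv+Kr^{-\beta}\ \text{ for all balls $B\subset B_r(x)$ of radius}\ge r/16\,.
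\end{equation}
It contains (a). If it holds at $(y,r)$ for all $y\in B_{r/4}(x)$, it also gives (b). Indeed, the two balls in (b) lie in $B_{r/4}(x)$, and by Lemma~\ref{Lwh} we have $e<\epsilon r^{-\beta}$ on more than half of each. So each contains a point $y$ where $e<\epsilon r^{-\beta}$ and $v$ is at least the median, and \eqref{EPK} applies to $y$ and the other ball.

For each $R$ there is a least $K\ge0$ such that \eqref{EPK} holds whenever $B_{12r}(x)\subset B_R$, because $v$ is bounded on $B_R$. We must bound it universally. Suppose instead that $K\to\infty$ along a sequence of triples $(e,v,R)$. We mostly suppress the index $n$ of this sequence, and $C$, $c$ denote universal constants. After rescaling about a nearly extremal $(x,r)$, we may assume that (a) and (b) hold with constant $K$ for $x\in B_5$ and $r\le\frac12$, that $e(0)\le\epsilon$, and that $v(0)\ge\med_{B^*}v+K/2$ for a ball $B^*\subset B_1$ of radius at least $\frac1{16}$. Lemma~\ref{Lwh} gives
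\begin{equation}\label{Esmall}
|\{e\ge L\epsilon\}\cap B_1|\,\le\,\theta|B_1|\,.
\end{equation}
Let $E\df\{e\le3L\epsilon\}\cap\bar B_1$ and $E_0\df\{e\le2L\epsilon\}\cap\bar B_{1/2}$. We normalize $\max_Ev=0$, so that $\med_{B^*}v\le-K/2$.

\smallskip\noindent\emph{Step 2: A strict supersolution.}
Fix a smooth, radial, nondecreasing $\varphi_0\ge1$ with $\Pp(D^2\varphi_0)\le-1$ in $B_4\setminus B_{1/2}$ and $\varphi_0(3)\ge\varphi_0(2)+10$. Outside $B_{1/2}$ it can be taken of the form $C-C'|x|^{-p}$. Let $C_0\df1+\max_{\bar B_4}|\Pp(D^2\varphi_0)|$. Take $\chi\in C_c^\infty(\{e>L\epsilon\}\cap B_1;[0,1])$ equal to $1$ on $\{e\ge2L\epsilon\}\cap\bar B_{1/2}$, and solve
\[\Pp(D^2\varphi_1)=-C_0\chi\ \text{ in }B_4\,,\qquad\varphi_1=0\ \text{ on }\partial B_4\,.\]
Then $\varphi_1\in C^2(B_4)$ and $|D\varphi_1|\le C$ in $B_3$. By \eqref{Esmall} and the Aleksandrov--Bakelman--Pucci estimate, $0\le\varphi_1\le1$ if $\theta$ is small. Thus $\Pp(D^2(\varphi_0+\varphi_1))\le-1$ off $E_0$. Define
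\[w\df e+b(\varphi_0+\varphi_1)\,,\qquad t_j\df b\bigl(\varphi_0(2)+1+j\bigr)\,.\]
Then $w\le t_1$ on $\{e\le b\}\cap B_2$, and $w\ge t_9$ on $\partial B_3$. The pair $(w,v)$ satisfies $(\mathrm I_k)$ in $B_3$ with $k=e^m+C$. Since $m,\gamma>1$ and $b$ is small,
\begin{equation}\label{Estrict}
(\mathrm I_k)\text{ holds with }k=-b/2\text{ on }(B_3\cap\{w<t_9\})\setminus E_0\,.
\end{equation}
For $0\le t<t_9$ let $\phi(t)$ be the maximum of $v_+$ over $\bar B_3\cap\{w\le t\}$, or $0$ if this set is empty. In particular $\phi(0)=0$. We claim that
\begin{equation}\label{Elow}
\phi(t_1)\,\ge\,\epsilon K\,.
\end{equation}
Otherwise $e+\epsilon-v/K\ge e$ on $\{e\le b\}\cap B_2$. Let $\psi$ be $\min\{e+\epsilon-v/K,\,b\}$ on this set, and $b$ on the rest of $B_2$. At a maximizer of $v$ in $E$ we have $\psi\le(3L+1)\epsilon$. By Lemma~\ref{Lwh} with $r=\frac12$, $\psi<b$ on more than half of $B^*$. Hence $\med_{B^*}v\ge-bK>-K/2$, a contradiction.

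\smallskip\noindent\emph{Step 3: Upper bounds.}
Fix $r_0\le\frac12$ with $\epsilon_1r_0^{-\beta}\ge Lt_9$. Let $x_0\in\bar B_3$ with $e(x_0)\le t_9$, and let $\mathcal C$ be the component of $\{e<Lt_9\}\cap B_4$ containing $x_0$. Lemma~\ref{Lwh}, applied to the function equal to $e$ on $\mathcal C$ and to $Lt_9$ elsewhere, gives $|B_1\setminus\mathcal C|\le\theta|B_1|$. By \eqref{Esmall} and Fubini's theorem, there is then $y\in\mathcal C\cap B_{1/2}$ such that $E$ fills more than half of $B_{r_0/8}(y)$. So $M(y,r_0)\le0$. A shortest chain in $\mathcal C$ from $y$ to $x_0$ with steps at most $r_0/8$ has at most $Cr_0^{-d}$ points. Hence $M(x_0,r_0)\le CK$ by (b).

With $C_1$ large and universal, let
\[\Theta(x)\df C_1\sup_{\tau\ge t_9}\,\tau^{1/\beta}\dist\bigl(x,\{e\le\tau\}\bigr)\,.\]
This function vanishes where $e\le t_9$, and
\begin{equation}\label{ETheta}
|\Theta(x)-\Theta(y)|\,\le\,C_1\max\{e(x),e(y)\}^{1/\beta}\,|x-y|\,.
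\end{equation}
If $\Theta(x)\le1$, the choice $\tau=\frac12\epsilon_1r^{-\beta}$ shows that the hypothesis of (b) holds at $(x,r)$ for all $r\le r_0$. Apply (a) with $r=\min\{r_0,(\epsilon/e(x))^{1/\beta}\}$, and then (b) along doubling radii up to $r_0$. The errors form a geometric series. So for every $x_0$ as above,
\begin{equation}\label{Eup}
v(x)\,\le\,CK\bigl(1+e(x)\bigr)\qquad\text{if }|x-x_0|\le r_0/8\text{ and }\Theta(x)\le1\,.
\end{equation}
In particular $\phi(t_8)\le CK$.

\smallskip\noindent\emph{Step 4: Convexity of $\phi$.}
Let $\alpha^{\gamma-1}\ge4$. By \eqref{Estrict}, $v-\alpha w$ has no local maximum in $B_3\cap\{w<t_9,\,v>0\}$. Maximizing $v_+-\alpha w$ over $\bar B_3\cap\{t'\le w\le t''\}$, we obtain
\[\phi(t)-\alpha t\,\le\,\max\{\phi(t')-\alpha t',\ \phi(t'')-\alpha t''\}\qquad\text{for }0\le t'<t<t''<t_9\,.\]
Take $t'=0$ and $\alpha=\epsilon K/(2t_1)$. By \eqref{Elow}, $\phi(t)-\alpha t$ is then positive and nondecreasing on $[t_1,t_9)$. So all chords of $\phi$ on this interval have slope at least $cK$. Taking $\alpha$ to be the slope of a chord shows that $\phi$ is convex there. By Step~3, its slopes on $[t_1,t_7]$ lie in $[cK,CK]$.

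Along a subsequence, $\phi/K$ converges uniformly on $[t_1,t_7]$ to a convex function $\bar\phi$. Fix $t\in(t_2,t_3)$ at which $\bar\phi$ is differentiable, and let $x_n$ attain the maximum $\phi(t)$. Then $w(x_n)=t$, $x_n\notin E$, and $x_n$ is at a universal distance from $\partial B_3$. By Helly's theorem we may assume that $J_n(r)\df t-\inf_{B_r(x_n)}w$ converges to a limit $J(r)$ for all small $r$.

\smallskip\noindent\emph{Step 5: The maximizer lies on a thin spike.}
We show that $J>0$ and
\begin{equation}\label{Eslow}
J(r/2)/J(r)\,\to\,1\qquad\text{as }r\to0\,.
\end{equation}
This is clear if $J(0+)>0$, so assume $J(0+)=0$. For small $r$ and large $n$, $B_r(x_n)$ misses $E_0$. Otherwise we would have $x_n\in B_1\setminus E$, and so $J_n(r)\ge L\epsilon-Cr$. By \eqref{Estrict}, $w+c|x-x_n|^2$ then attains its minimum over $\bar B_r(x_n)$ on the boundary. Hence $J(r)\ge cr^2$.

Next, we claim that
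\begin{equation}\label{Eo}
J(r)-J(r/2)\,=\,o\bigl(J(4r)\bigr)\qquad\text{as }r\to0\,.
\end{equation}
If not, there are $N$ and arbitrarily small $r$ with $J(4r)<N(J(r)-J(r/2))$. Apply Lemma~\ref{Lgrowth} at $x_n$ with $k=0$ and $\alpha=K\bar\phi'(t)$. Since $v\le\phi(w)$ with equality at $x_n$, we can take
\[\varepsilon\,=\,\max_{|t'-t|\le TJ_n(4r)}\,\bigl|t'-t-\bigl(\phi(t')-\phi(t)\bigr)/\alpha\bigr|\,.\]
As $n\to\infty$ this tends to a quantity which is $o(J(4r))$, by the differentiability of $\bar\phi$ at $t$. The lemma bounds the same quantity from below by $c(N)J(4r)/N$. This proves \eqref{Eo}.

Let $a_j\df J(2^{-j})$. Since $8^ja_j\to\infty$, there are arbitrarily large $j$ with $a_{j-1}\le8a_j$ and $a_{j-2}\le64a_j$. For such a $j$, \eqref{Eo} gives $a_{j+1}\ge(1-o(1))a_j$, so the two inequalities pass to $j+1$. They therefore hold for all large $j$, and \eqref{Eslow} follows.

\smallskip\noindent\emph{Step 6: The contradiction.}
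Let $\sigma$ and $\kappa$ be small universal constants, to be fixed in this order. The constants $C$, $c$ below do not depend on them. By \eqref{Eslow} we can fix a small $\rho$ such that, for large $n$,
\[h_0\df J_n(\rho)>\rho\qquad\text{and}\qquad J_n(\kappa\rho)>\tfrac34h_0\,.\]
Write $x_0=x_n$, and on $B_\rho(x_0)$ define
\[\tilde w\df w-t+h_0\ge0\,,\qquad\tilde v\df v-\phi(t-h_0/2)\,,\qquad\omega(x)\df\kappa+\frac{|x-x_0|}{\rho}+\Theta(x)\,.\]
The set $\Omega\df\{\omega\le1,\ \tilde w\ge h_0/2\}$ is compact and contains $x_0$, and
\begin{equation}\label{Ethree}
\tilde v\le0\ \text{ on }\{\tilde w\le h_0/2\}\,,\qquad\tilde v(x_0)\ge cKh_0\,,\qquad\tilde v\le CK\tilde w\ \text{ on }\Omega\,.
\end{equation}
The second bound follows from Step~4, as $h_0\le t\le Cb$. The third follows from Step~4 where $\tilde w\le b$, and from \eqref{Eup} where $\tilde w>b$.

Let $x_1$ maximize $\tilde v/(\tilde w\,\omega^\sigma)$ over $\Omega$. Put $h\df\tilde w(x_1)$, $\omega_1\df\omega(x_1)$ and $\alpha\df\tilde v(x_1)/h$. Since $\omega(x_0)=\kappa$, \eqref{Ethree} gives $cK(\omega_1/\kappa)^\sigma\le\alpha\le CK$. Hence
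\[\alpha\ge cK\,,\qquad\kappa\le\omega_1\le C^{1/\sigma}\kappa\,,\]
and $\omega_1$ can be made as small as we wish by the choice of $\kappa$. Let $l\df\min\{\rho,h^{-1/\beta}\}$ and $R\df\omega_1l$. Then $\bar B_{4R}(x_1)\subset B_\rho(x_0)$.

We verify the hypotheses of Lemma~\ref{Lcone} for $(\tilde w,\tilde v)$ at $x_1$. If $l=\rho$, then $B_R(x_1)$ contains $B_{\kappa\rho}(x_0)$, and hence a point where $\tilde w<h_0/4\le h/2$. If $l<\rho$, then $h>\rho^{-\beta}$ is large. The bound $\Theta(x_1)\le\omega_1$, used with $\tau=h/4$, then gives a point of $B_R(x_1)$ where $e\le h/4$, and so $\tilde w\le h/2$. On $G\df B_{4R}(x_1)\cap\{\tilde w<T_0h\}$ we have $e\le C(1+h)$, so $(\mathrm I_k)$ holds there with $k=C(1+h^m)$. Using $h\ge\rho/2$ and $m-2/\beta=1$, we find
\[hR^\beta\le\omega_1^\beta\,,\qquad kR^2\le C\omega_1^2h\,,\qquad\alpha hR^\beta\ge cK\kappa^\beta\rho^{1+\beta}\,.\]
Thus \eqref{Econe} holds if $\kappa$ is small and $n$ is large.

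For $y\in G$, \eqref{ETheta} gives $\omega(y)\le\omega_1(1+C|y-x_1|/R)\le1$. Therefore
\[\tilde v(y)\,\le\,\alpha\tilde w(y)\bigl(\omega(y)/\omega_1\bigr)^\sigma\,\le\,\alpha\tilde w(y)+C\sigma\alpha h\,|y-x_1|/R\,.\]
The first inequality holds by maximality if $y\in\Omega$, and by \eqref{Ethree} otherwise. Since $\tilde v(x_1)=\alpha\tilde w(x_1)$, this contradicts Lemma~\ref{Lcone} once $C\sigma\le c_0$.
\end{proof}

We now pass from the local estimate to a global one.

\begin{theorem}\label{Tglobal}
Let $g\le1$ be smooth, and equal to $1$ outside a compact set. Let $u,v\in C^1(\Rd)$, with $u$ bounded from below, satisfy
\begin{equation}\label{Euv}
\Pm\bigl(D^2(u-\tau v)\bigr)\,\le\,|Du|^\gamma-\tau|Dv|^\gamma-g\qquad\forall\,\tau\in[0,1]\,.
\end{equation}
Then $v-C_*u$ is bounded from above, where $C_*>0$ is universal.
\end{theorem}

\begin{proof}
We may assume $u\ge0$. Consider the equation
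\begin{equation}\label{Ez}
-\Pm(D^2z)+2|Dz|^\gamma-|u-z|^{m-1}(u-z)\,=\,g\,.
\end{equation}
It is strictly increasing in $z$, so comparison holds on balls. The function $u$ is a supersolution, and a large negative constant $-L$ is a subsolution. For large $A$, $-L+A(R^2-|x|^2)$ is a supersolution in $B_R$. Perron's method thus gives solutions in $B_R$ between $-L$ and $u$. By (F2), a limit of these is a solution $z\in C^2(\Rd)$ with $-L\le z\le u$. Let $e\df u-z\ge0$. Since $\Pm$ is superadditive and $|Du|^\gamma\le2|De|^\gamma+2|Dz|^\gamma$, the pair $(e,v)$ satisfies \eqref{Ee}.

For $k\ge0$ let $r_k\df2^{-k}$ and $G_k\df\{e\le\frac12\epsilon_1r_k^{-\beta}\}$. Take smooth $\eta_k$ with values in $[0,1]$, equal to $1$ near $G_k$, supported within distance $r_k/8$ of $G_k$, and with $|D^j\eta_k|\le Cr_k^{-j}$ for $j\le2$. Let $V_k$ be the mollification of $M(\cdot,r_k)$ at scale $r_k/16$. By Theorem~\ref{Tlocal}\,(b), on $\supp\eta_k$ we have
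\[|V_k-M(\cdot,r_k)|+|V_{k+1}-V_k|\le Cr_k^{-\beta}\,,\qquad|D^jV_k|+|D^jV_{k+1}|\le Cr_k^{-\beta-j}\quad(j=1,2)\,.\]
Define $W_0\df V_0$ and $W_{k+1}\df\eta_kW_k+(1-\eta_k)V_{k+1}$. Then $Y_k\df W_k-V_k$ satisfies
\[Y_{k+1}\,=\,\eta_k\,(Y_k+V_k-V_{k+1})\,.\]
Summing geometric series, successively for $j=0,1,2$, gives $|D^jY_k|\le Cr_k^{-\beta-j}$ on $\Rd$.

Let $k(x)$ be the least $k$ with $x\in G_k$, so that $r_{k(x)}^{-\beta}\le C(1+e(x))$. For each $n\ge k(x)$ we have $W_n=W_{k(x)}$ near $x$. Hence $W\df\lim_nW_n$ exists, and $W_n=W$ on any given compact set for large $n$. By Theorem~\ref{Tlocal}\,(a),
\begin{equation}\label{EW}
v\,\le\,W+C(1+e)\,.
\end{equation}
Moreover, with $\varrho\df r_{\min\{n,k(x)\}}$, we have $|D^jW_n(x)|\le C\varrho^{-\beta-j}$ for $j=1,2$ and $x\in\supp\eta_n$.

Fix $\chi\in C_c^\infty(\RR)$ with $\chi(s)=s$ for $|s|\le1$, and let $Z_n\df r_n^{-\beta}\eta_n\,\chi(r_n^\beta W_n)$. This function is bounded. We have $r_n\le\varrho$, with equality wherever a derivative of $\eta_n$ is nonzero. Hence $|D^jZ_n|\le C\varrho^{-\beta-j}$ for $j=1,2$. As $(\beta+1)\gamma=\beta+2$, this gives
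\[|DZ_n|^\gamma+|D^2Z_n|\,\le\,C(1+e^m)\,.\]
Let $A\ge1$ and $\delta\in(0,1)$. At a maximum point of $Z_n-Az-\delta\langle x\rangle$, \eqref{Ez} yields
\[e^m+g\,=\,2|Dz|^\gamma-\Pm(D^2z)\,\le\,CA^{-1}(1+e^m)\,.\]
For a universal $A$, this confines the point to the bounded set $\{g<1\}$. Letting $\delta\to0$ and $n\to\infty$, we see that $W-Az$ is bounded from above. The theorem follows from \eqref{EW}, since $u=z+e$, $z\ge-L$ and $e\ge0$.
\end{proof}

We can now prove the uniqueness theorem.

\begin{theorem}\label{Tmain}
Assume \textup{\textsf{(A1)}--\textsf{(A2)}}. Let $u$ be a supersolution of \eqref{EP} with constant $\lambda$ which is bounded from below, and let $v$ be any subsolution with constant $\mu$.
\begin{enumerate}
\item[\textup{(a)}] We have $\mu\le\lambda$.
\item[\textup{(b)}] If $\mu=\lambda$, then $u-v$ is constant.
\item[\textup{(c)}] Up to an additive constant, \eqref{EP} has at most one solution bounded from below, and for this solution $\lambda=\lambda^*$.
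\end{enumerate}
\end{theorem}

\begin{proof}
Write $\mathcal G(p)\df H(x,p)-f(x)$. Constants may now depend on $\kappa_0$, $\lambda$ and $\mu$. By \textsf{(A1)},
\begin{equation}\label{Ediff}
\Pm\bigl(D^2(su-tv)\bigr)\,\le\,s\bigl(\mathcal G(Du)+\lambda\bigr)-t\bigl(\mathcal G(Dv)+\mu\bigr)\qquad\forall\,s,t\ge0\,.
\end{equation}
For functions in $W^{2,p}_{\rm loc}$ this holds a.e., and we always bound the right-hand side by a continuous function before using it. Under \textsf{(A3)} it holds in the viscosity sense, by doubling variables \cite[Theorem~3.2 and Example~3.6]{CIL}.

By \textsf{(A2)}, $\frac{d}{ds}\frac{\mathcal G(sp)}{s}\ge s^{-2}\bigl(\kappa_0^{-1}|sp|^\gamma+f-\kappa_0\bigr)$. Integrating over $[1,\alpha]$ gives
\begin{equation}\label{Estar}
\mathcal G(\alpha p)-\alpha\,\mathcal G(p)\,\ge\,(\alpha-1)\bigl(\kappa_0^{-1}|p|^\gamma+f-\kappa_0\bigr)\qquad\forall\,\alpha\ge1\,.
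\end{equation}
We also have
\begin{equation}\label{EG}
c|p|^\gamma-Cf\,\le\,\mathcal G(p)\,\le\,C|p|^\gamma-\tfrac12f+C\,.
\end{equation}
The upper bound is Young's inequality. For the lower bound, start from $\mathcal G(p)\ge-C(|p|^\gamma+f)$ and integrate as above up to a large fixed $\alpha$, keeping the factor $s^\gamma$.

The function $u$ is coercive. Indeed, if $u(x)<\inf u+A$, then $u+A|\cdot-x|^2$ has a minimum in $B_1(x)$, and \eqref{Ediff} and \eqref{EG} bound $\inf_{B_2(x)}f$ in terms of $A$. By the same two inequalities, $(Su,v/S)$ satisfies \eqref{Euv} for a large constant $S$ and a suitable $g$. So Theorem~\ref{Tglobal} gives
\[\alpha_*\df\limsup_{|x|\to\infty}\frac{v(x)}{u(x)}\,<\,\infty\,.\]

Suppose that $\alpha_*>1$, and let $\alpha\in(\alpha_*,2\alpha_*]$. Then $\alpha u-v$ is bounded from below. By \eqref{Estar}, the bound on $D_pH$ and Young's inequality,
\[\alpha\,\mathcal G(p)-\mathcal G(q)\,\le\,C|\alpha p-q|^\gamma-c\bigl(|q|^\gamma+f\bigr)+C\qquad\forall\,p,q\in\Rd\,,\]
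with constants that depend on $\alpha_*$ but not on $\alpha$. Hence $(S(\alpha u-v),v)$ satisfies \eqref{Euv} for some $S$ independent of $\alpha$. Theorem~\ref{Tglobal} gives $\alpha_*\le\alpha\,C_*S/(1+C_*S)$, which is false for $\alpha$ near $\alpha_*$. Thus $\alpha_*\le1$.

It follows that for $\alpha\in(1,2]$ the function $\alpha u-v$ attains its minimum, at some $x_\alpha$. Let $f_0\le f$ be continuous and coercive. By \eqref{Ediff} and \eqref{Estar}, on each $B_R$,
\[\Pm\bigl(D^2(\alpha u-v)\bigr)\,\le\,C_R|D(\alpha u-v)|-(\alpha-1)(f_0-\kappa_0)+\alpha\lambda-\mu\qquad\forall\,\alpha\in[1,2]\,.\]
So $(\alpha-1)(f_0(x_\alpha)-\kappa_0)\le\alpha\lambda-\mu$, and letting $\alpha\downarrow1$ gives (a). If $\mu=\lambda$, then $f_0(x_\alpha)\le\kappa_0+\lambda$. The points $x_\alpha$ are then bounded, so $u-v$ attains its minimum. The strong maximum principle, applied to the last display with $\alpha=1$, gives (b). Part (c) follows from (a) and (b).
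\end{proof}

Existence is obtained by the vanishing discount method, with the barriers of Lasry and Lions \cite{LL}. The next lemma does not use \textsf{(A1)}.

\begin{lemma}\label{Lex}
Assume \textup{\textsf{(A2)}--\textsf{(A3)}}. Let $w\in C^2(\Rd)$ be a subsolution with constant $\mu$ which is bounded from below. Then \eqref{EP} has a solution bounded from below with $\lambda\ge\mu$. If $w=0$, and there is a continuous viscosity supersolution $\bar u\ge0$ with constant $\bar\lambda\ge\mu$, then this solution also has $\lambda\le\bar\lambda$.
\end{lemma}

\begin{proof}
For $\delta\in(0,1)$ consider
\[\delta(z-w)-F(x,D^2z)+H(Dz)=f\ \text{ in }B_R\,,\qquad z=w+\mu/\delta\ \text{ on }\partial B_R\,.\]
The function $w+\mu/\delta$ is a subsolution, and adding $A(R^2-|x|^2)$ with $A$ large gives a supersolution. So there is a solution $z\ge w+\mu/\delta$. Comparison on $B_\rho$ with $A(\rho^2-|x|^2)^{-\beta}+C_\rho/\delta$ bounds $\delta z$ locally, uniformly in $\delta$ and $R$. By (F2) we obtain a solution $z_\delta$ on $\Rd$ as $R\to\infty$. Testing at minima of $z_\delta+\eta\langle x\rangle$ and letting $\eta\to0$ shows that $z_\delta$ attains its minimum at a point $y$ of a compact set independent of $\delta$.

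Let $S(r)\df\sup_{B_r(y)}z_\delta-z_\delta(y)$. Comparison with $A(2\rho-|x-y|)^{-\beta}$ on $B_{2\rho}(y)\setminus B_r(y)$ gives $S(\rho)\le S(r)+C_{r,\rho}$ for $r<\rho$, and $S(2r)\le S(r)+Cr^{-\beta}$ for $r\le1$. Either $S(1)\le1$, or $S(r)=r^{-\beta}$ for some $r\le1$. In the second case $r^\beta(z_\delta(y+r\,\cdot)-z_\delta(y))$ takes values in $[0,C]$ on $B_2$ and vanishes at $0$. The weak Harnack inequality, used as in Lemma~\ref{Lwh}, and the local maximum principle \cite[Theorem~4.8]{CC} then give $1\le Cr^{\beta+2}$, so $r$ is bounded from below.

Thus $z_\delta-\min z_\delta$ is locally bounded, uniformly in $\delta$. Along a sequence $\delta\to0$ it converges to a solution with $\lambda=\lim\delta z_\delta(0)\ge\mu$. For the last assertion, comparison gives $z\le\bar u+\bar\lambda/\delta$.
\end{proof}

\begin{corollary}\label{Cex}
Under \textup{\textsf{(A1)}--\textsf{(A3)}}, \eqref{EP} has exactly one viscosity solution bounded from below, up to an additive constant.
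\end{corollary}

\subsection{Remarks on the superquadratic case}\label{Ssuper}

For $\gamma\ge2$, Theorem~\ref{Tglobal} follows from a direct truncation in the spirit of \cite{BM}. Let $\chi(s)=T\tanh(s/T)$. At a minimum of $u-\frac14\chi(v)+\delta\langle x\rangle$, \eqref{Euv} with $\tau=\frac14\chi'(v)$ gives
\[g\,\le\,\tau\bigl(2\Lambda T^{-1}|Dv|^2-\tfrac12|Dv|^\gamma\bigr)+C\delta\,<\,1\]
for large $T$ and small $\delta$. The minimum therefore lies in a fixed bounded set, and $v-4u$ is bounded from above. So Theorem~\ref{Tmain} holds for all $\gamma>1$. This argument uses only the upper ellipticity bound. For $\gamma\ge2$ the lower bound is thus needed only locally, in the strong maximum principle.

\section{Diffusions which are not uniformly elliptic}

\begin{theorem}\label{Tcounter}
Let $d\ge2$ and $\gamma\in(1,2)$. There are a smooth matrix field $a$ with $0<a(x)\le2I$, and a smooth coercive $f$, such that
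\begin{equation}\label{Elin}
-\tr\bigl(a(x)D^2u\bigr)+|Du|^\gamma\,=\,f-\lambda
\end{equation}
has two positive classical solutions, one with $\lambda\le0$ and one with $\lambda\ge1$.
\end{theorem}

In the example the noise is concentrated on a sequence of very short segments. A path that enters the $n$th segment leaves through a random end, and is led from there to segment $n\pm1$. Because $\gamma<2$, it is too expensive to influence this choice. As a result, a subsolution can grow like $4^n$ along the chain while a supersolution grows like $(3/2)^n$.

\begin{proof}
By Lemma~\ref{Lex} and (F2), it suffices to find a smooth subsolution with constant $1$ and a continuous viscosity supersolution with constant $0$, both bounded from below. The normalization $f\ge1$ plays no role in that lemma.

\smallskip\noindent\emph{Step 1: The network.}
Write $x=(s,y)\in\RR\times\RR^{d-1}$. For $n\ge0$ let $n^+\df n+1$, $n^-\df(n-1)_+$, and
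\[S_n\df[n,n+\ell_n]\times\{0\}\,,\qquad p_n\df(n+\ell_n/3,\,0)\,,\]
with $\ell_n\le\frac1{10}$ to be chosen. Join the right end of $S_n$ to $p_{n^+}$ by a path $\Gamma_n^+$, and the left end to $p_{n^-}$ by a path $\Gamma_n^-$. Each path lies in the $(s,y_1)$-plane and consists of a vertical unit segment, a horizontal segment, and a vertical unit segment. We place all $\Gamma_n^+$ and $\Gamma_0^-$ in $\{y_1\ge0\}$, and the others in $\{y_1\le0\}$. The paths have length less than $4$ and are disjoint off the $s$-axis.

Let $g_n\df4n+50$, $u_n\df B(3/2)^n$ and $v_n\df A4^n$. Let $U_n(s)$ and $V_n(s)$ be the quadratic polynomials whose values at the left end of $S_n$, at $p_n$ and at the right end are
\[(u_{n^-}+g_n,\ u_n-1,\ u_{n^+}+g_n)\qquad\text{and}\qquad(v_{n^-},\ v_n,\ v_{n^+})\,,\]
respectively. For $n\ge1$ we have $\frac19\ell_n^2U_n''=g_n+1-u_n/18$ and $\frac19\ell_n^2V_n''=v_n/2$. Also $\frac19\ell_0^2U_0''=B/6+g_0+1$ and $\frac19\ell_0^2V_0''=A$. Fix $B$ and then $A$ so large that
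\begin{equation}\label{Ecurv}
-U_n''\ge\ell_n^{-2}\quad(n\ge1)\,,\qquad V_0''-U_0''\ge\ell_0^{-2}\,.
\end{equation}
Let $P_n\df n+10+2\max_{S_n}|V_n'|$. For fixed $n$ this is $O(1/\ell_n)$. Since $\gamma<2$, we can fix $\ell_n$ so that $2P_n^\gamma\le\ell_n^{-2}$.

\smallskip\noindent\emph{Step 2: The subsolution.}
We use small parameters $\eta_n$ and $\eta_n'<\eta_n/4$, where all the $\eta_n$ are chosen before the $\eta_n'$. Modify $V_n$ within distance $\eta_n$ of the ends of $S_n$, keeping its end values and the bound $|V_n'|\le P_n$, so that it is constant near the ends. Take a smooth $v$, bounded from below, with the following two properties. First, $v=V_n(s)$ on $R_n\df[n,n+\ell_n]\times\{|y|\le\eta_n\}$. Second, $Dv=0$ on $\Gamma_n^\pm$, except on its final stretch of length $2\eta_{n^\pm}$, where $|Dv|\le P_{n^\pm}$. To achieve this, let $v=v_{n^\pm}$ near the rest of the path. Near a final stretch ending at $p_j$, let $v=v_j+\chi(|y|/\eta_j)(V_j(s)-v_j)$, with $\chi$ a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

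Let $\sigma\colon\Rd\to[0,1]$ be smooth, supported in the sets $[n+\eta_n,n+\ell_n-\eta_n]\times\{|y|\le2\eta_n'\}$, and equal to $1$ on
\[Q_n\df[n+2\eta_n,\,n+\ell_n-2\eta_n]\times\{|y|\le\eta_n'\}\,.\]
Put $\cH[w]\df-\sigma w_{ss}+|Dw|^\gamma$. Let $f_0\df1+|x|+\cH[v]$ on $R_0$, and $f_0\df1+|x|+(\cH[v])_+$ elsewhere. Then $f_0$ is continuous and coercive, and $\cH[v]\le f_0-1$. We have $f_0+4\le2P_n^\gamma$ on $R_n$ and on the final stretches ending at $p_n$. On the rest of $\Gamma_n^\pm$ we have $f_0+4\le n+10$. On $Q_0$ we have the better bound $f_0+4\le2P_0^\gamma-V_0''$. So by \eqref{Ecurv},
\begin{equation}\label{Ecore}
f_0+4\,\le\,-U_n''\qquad\text{on }Q_n\,,\quad\forall\,n\ge0\,.
\end{equation}

\smallskip\noindent\emph{Step 3: The supersolution.}
We construct three kinds of functions $w$, called patches, each with $\cH[w]\ge f_0+3$ on its domain.

(i) Let $L_n^\gamma\df2P_n^\gamma+|U_n''|$. Add to $U_n$ a smooth concave function, vanishing at distance more than $3\eta_n$ from the ends of $S_n$, so that the sum $\tilde U_n$ has $|\tilde U_n'|\ge L_n$ within $2\eta_n$ of the ends. For small $\eta_n$ this can be done while changing the end values by less than $1$. Let $\theta_n$ be smooth and convex on $[0,4\eta_n')$, vanish near $0$, have slope $L_n$ on $[\eta_n',3\eta_n']$, and tend to $\infty$ at $4\eta_n'$. Define
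\[w_n\df\tilde U_n(s)+\theta_n(|y|)\qquad\text{on }[n,n+\ell_n]\times\{|y|<4\eta_n'\}\,.\]
This is a patch, by \eqref{Ecore} on $Q_n$, and because $|Dw_n|\ge L_n$ off $Q_n$. For small $\eta_n'$ we have $w_n<u_n$ at the points $p_n+(0,y)$ with $|y|=3\eta_n'$.

(ii) Remove the last piece of length $3\eta'_{n^\pm}$ from $\Gamma_n^\pm$. What remains misses $\supp\sigma$. Divide it into four oriented segments $[X,Y]$, the last being the remainder of the final stretch. Let $G\df n+10$ for the first three and $G\df2P_{n^\pm}$ for the last. On a thin convex neighborhood of $[X,Y]$ which misses $\supp\sigma$, define
\[w(x)\df c+G|x-Y|+\vartheta(x)\,,\]
where $\vartheta\ge0$ is smooth and convex, vanishes near $[X,Y]$, and tends to $\infty$ at the boundary. Then $|Dw|\ge G$, so $w$ is a patch away from $Y$. Take $c=u_{n^\pm}$ for the last segment. For each earlier one, let $c$ exceed by $1$ the value at $Y$ of the following patch. Thus every such $w$ is strictly above another patch at its point $Y$.

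Assume $4\eta_jP_j\le1$ for all $j$. At the starting point of $\Gamma_n^\pm$, the first patch is then at most $u_{n^\pm}+4n+44$, whereas $\tilde U_n>u_{n^\pm}+4n+49$. The domain of the first patch and its function $\vartheta$ can be chosen independently of the $\eta_j'$. So for small $\eta_n'$ it lies below $w_n-1$ on the whole corresponding end face of the domain of $w_n$.

(iii) Outside a small ball about $p_0$ we take a radial patch $w=\int\pi(r)\,dr$, where $r=|x-p_0|$. It suffices that $\pi'\le\frac12\pi^\gamma$ and that $\pi$ exceed a given continuous function. This holds if $\pi^{1-\gamma}(r)=\int_r^\infty h$ with $h>0$ smooth and sufficiently small. We add a constant so that $w>w_0$ near the boundary of the small ball.

Let $\bar u$ be the minimum of this locally finite family. It is finite everywhere and bounded from below. Near the boundary of its domain, and near its point $Y$ if it has one, each patch is strictly larger than $\bar u$. Hence $\bar u$ is locally a minimum of finitely many smooth patches.

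\smallskip\noindent\emph{Step 4: Conclusion.}
Choose a smooth $f$ with $f_0+1\le f\le f_0+2$. Choose a smooth $\varepsilon\colon\Rd\to(0,1]$ so small that $\varepsilon|\Delta v|\le1$, and that $\varepsilon|\Delta w|\le1$ wherever a patch $w$ equals $\bar u$. Let $a\df\operatorname{diag}(\sigma,0,\dots,0)+\varepsilon I$. Then $v$ is a subsolution of \eqref{Elin} with constant $1$, and $\bar u$ is a viscosity supersolution with constant $0$.
\end{proof}

\section{Implications for the ergodic control problem}\label{Scontrol}

Let $a$ be bounded, locally Lipschitz and positive definite, and let $f$ be locally Lipschitz and coercive. Let $\bar\lambda$ be the infimum of
\[\limsup_{T\to\infty}\,\frac1T\,\mathbb E\int_0^T\Bigl(f(X_t)+\tfrac1{\gamma^*}|\xi_t|^{\gamma^*}\Bigr)\,dt\]
over all weak solutions of $dX_t=-\xi_t\,dt+\sqrt{2a(X_t)}\,dW_t$, $X_0=x$, with $\xi$ progressively measurable. The associated equation is \eqref{EP} with $F=\tr(aX)$ and $H=\frac1\gamma|p|^\gamma$.

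\begin{theorem}
Let $\gamma\in(1,2)$. If $a$ is uniformly elliptic, then $\bar\lambda=\lambda^*$, and the feedback $\xi_u\df|Du|^{\gamma-2}Du$ of the solution $u$ bounded from below is optimal. Without uniform ellipticity, $\bar\lambda<\lambda^*$ occurs in every dimension $d\ge2$.
\end{theorem}

\begin{proof}
We may assume $f\ge1$. Any solution $(u,\lambda)$ bounded from below is of class $C^2$, and is coercive by the argument in Theorem~\ref{Tmain}. By It\^o's formula, the diffusion controlled by $\xi_u$ does not explode and has cost at most $\lambda$. So $\bar\lambda\le\lambda$. The second assertion now follows from Theorem~\ref{Tcounter}, after multiplying $u$, $f$ and $\lambda$ there by $\gamma^{1/(\gamma-1)}$.

Let $a$ be uniformly elliptic, and take $w=0$ and $\mu=0$ in Lemma~\ref{Lex}. By It\^o's formula up to the exit time from $B_R$, $z_\delta(x)$ is at most the $\delta$-discounted cost of any control. Abel means are asymptotically dominated by Ces\`aro means, so $\lim\delta z_\delta(x)\le\bar\lambda$. By Theorem~\ref{Tmain} this limit is $\lambda^*$.
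\end{proof}

\end{document}
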